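# The common $L_0$-types of a Borel–de Siebenthal discrete series and its associated holomorphic discrete series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paul, Raghavan and Sankaran attached a holomorphic discrete series to each Borel–de Siebenthal discrete series and asked which $L_0$-types the two share. We determine the common types for every group and every parameter. If the associated prehomogeneous space has a nonconstant relative invariant, every $L_0$-type of the holomorphic series occurs in the Borel–de Siebenthal series with infinite multiplicity. No tube type or scalar hypothesis is needed. In all other cases the common types are cut out by explicit linear inequalities, and we find their multiplicities. Both questions posed by these authors have negative answers.

## 1. Introduction

### 1.1. Setting

Let $G_0$ be a simply connected noncompact simple real Lie group, not of Hermitian type, with a maximal compact subgroup $K_0$ of the same rank. Let $\mathfrak g\supset\mathfrak k$ be the complexified Lie algebras. Fix a Borel–de Siebenthal positive system: exactly one simple root $\nu$ is noncompact, and it has coefficient 2 in the highest root. Let $\rho_{\mathfrak g},\rho_{\mathfrak k}$ be the half sums of positive roots.

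Give a root degree $i$ if its $\nu$-coefficient is $-i$. Then
$$\mathfrak g=\mathfrak g_{-2}\oplus\mathfrak g_{-1}\oplus\mathfrak l\oplus\mathfrak g_1\oplus\mathfrak g_2,\qquad \mathfrak k=\mathfrak g_{-2}\oplus\mathfrak l\oplus\mathfrak g_2 .$$
Our $\mathfrak g_i$ is the $\mathfrak u_{-i}$ of [OW, PRS]. The centre of $\mathfrak l$ is spanned by the element $h$ that acts by $i$ on $\mathfrak g_i$. Let $L_0\subset K_0$ be the connected subgroup corresponding to $\mathfrak l$, and let $L$ be its complexification. Then $K_0/L_0$ is a compact Hermitian symmetric space of dimension $s=\dim\mathfrak g_2$. Its noncompact dual is denoted $K_0^*/L_0$.

Write $E_\kappa$ for the irreducible $L_0$-module of highest weight $\kappa$. As in [PRS], let $\gamma$ be an $\mathfrak l$-dominant integral weight with $\langle\gamma+\rho_{\mathfrak g},\alpha\rangle>0$ for all roots $\alpha$ of $\mathfrak g_1\oplus\mathfrak g_2$. It determines two representations:

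* the *Borel–de Siebenthal discrete series* $\pi$ of $G_0$, with Harish-Chandra parameter $\gamma+\rho_{\mathfrak g}$;
* the *associated holomorphic discrete series* of $K_0^*$, with parameter $\gamma+\rho_{\mathfrak k}$, whose $L_0$-finite part is $H=E_\gamma\otimes S(\mathfrak g_2)$.

An $L_0$-type is *common* if it occurs in both $\pi$ and $H$. We write $m(E)$ for the multiplicity of an $L_0$-type $E$ in $\pi$.

Call $(\mathfrak g,\nu)$ *regular* if $S^k(\mathfrak g_1)$ has a one-dimensional submodule for some $k\ge1$. Equivalently, $\mathfrak g_{-1}$ has a nonconstant relative invariant.

### 1.2. Previous results

The $K_0$-types of $\pi$ were described by Parthasarathy [Par] and by Ørsted and Wolf [OW]. To my knowledge, the best results on common types are those of Paul, Raghavan and Sankaran.

* **[PRS, Theorem 1.1].** Suppose $s=1$ (the quaternionic case). If $(\mathfrak g,\nu)$ is regular, every type of $H$ occurs in $\pi$ with infinite multiplicity. Otherwise there are finitely many common types, and none if $\dim E_\gamma=1$.
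* **[PRS, Theorem 1.2].** Suppose $(\mathfrak g,\nu)$ is regular and $K_0^*/L_0$ is of tube type. Then infinitely many types of $H$ occur in $\pi$ with infinite multiplicity. If also $\dim E_\gamma=1$, all of them do.

They remark that the general case "appears to be intractable". They ask whether the existence of infinitely many common types forces (i) regularity and (ii) tube type.

### 1.3. New results

**Theorem A.** *If $(\mathfrak g,\nu)$ is regular, then for every $\gamma$, every $L_0$-type of $H$ occurs in $\pi$ with infinite multiplicity.*

To treat the other pairs we recall the classification [OW, §3], with simple roots $\psi_i$ in Bourbaki's numbering. There are two classical families and eleven exceptional pairs. In the classical families $\nu=\psi_p$, $\dim U=p$, $\dim V=n$ and $\mathfrak g_{-1}=\operatorname{Hom}(U,V)$.

* For $\mathfrak{so}(2p,n)$, with $p\ge2$, $n\ge1$, $n\ne2$, we have $\mathfrak l=\mathfrak{gl}(U)\oplus\mathfrak{so}(V)$ and $\mathfrak g_2=\Lambda^2U$. Put $d=p-1$.
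* For $\mathfrak{sp}(p,q)$, with $p,q\ge 1$ and $n=2q$, we have $\mathfrak l=\mathfrak{gl}(U)\oplus\mathfrak{sp}(V)$ and $\mathfrak g_2=S^2U$. Put $d=p+1$.
* For $(E_6,\psi_3)$ and $(E_6,\psi_5)$ we have $\mathfrak l=\mathfrak{gl}(U)\oplus\mathfrak{sl}(V)$, where $U=\mathfrak g_2$ has dimension $p=5$ and $\dim V=2$. Here $\mathfrak g_{-1}=\Lambda^2U\otimes\det^{-1/2}\otimes V$; the twist is determined by $h=2\,\mathrm{Id}_U$. Put $d=1$.
* The other nine exceptional pairs are listed in §3.

In every case put
$$D=\Lambda^s\mathfrak g_2,\qquad F=E_\gamma\otimes D^{-1}.$$
In the first three cases above, $D=\det^d$. There we write $F=U_\lambda\boxtimes\tau$, where $U_\lambda$ is the irreducible $\mathfrak{gl}(U)$-module of highest weight $\lambda=(\lambda_1\ge\dots\ge\lambda_p)$. Thus $E_\gamma=U_{\lambda+(d,\dots,d)}\boxtimes\tau$, and every type of $H$ has the form $U_\mu\boxtimes\tau$. In the symplectic case, $\tau_1$ denotes the first coordinate of the highest weight of $\tau$.

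**Theorem B.** *The nonregular pairs are exactly those in the following table, and the stated equivalences hold for every $\gamma$.*

| Case | Pair | A type $U_\mu\boxtimes\tau$ of $H$ is common iff | A common type exists iff |
|---|---|---|---|
| (O) | $\mathfrak{so}(2p,n)$, $p>n$ | $\mu_{i+n}\le\lambda_i$ for all $i\le p-n$ | $\lambda_i-\lambda_{i+n}\ge p-1$ for all $i\le p-n$ |
| (S1) | $\mathfrak{sp}(p,q)$, $p>n=2q$ | $\mu_{i+n}\le\lambda_i$ for all $i\le p-n$ | $\lambda_i-\lambda_{i+n}\ge p+1$ for all $i\le p-n$ |
| (S2) | $\mathfrak{sp}(p,q)$, $p<2q$, $p$ odd | $\mu_p\le\lambda_1+2\tau_1$ | $\lambda_1-\lambda_p+2\tau_1\ge p+1$ |
| (E) | $(E_6,\psi_3)$, $(E_6,\psi_5)$ | $\mu_4+\mu_5\le\lambda_1+\lambda_2$ | $\lambda_1+\lambda_2-\lambda_4-\lambda_5\ge2$ |

*Except for $\mathfrak{so}(2p,1)$ and $\mathfrak{sp}(1,q)$, the set of common types is empty or infinite, and each common type has infinite multiplicity in $\pi$.*

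*For $\mathfrak{so}(2p,1)$ there are finitely many common types, with multiplicities*
$$m(U_\mu)=\sum_{\alpha:\ \alpha_2\le0}[U_\lambda\otimes U_\alpha:U_\mu]<\infty. \tag{1}$$

*For $\mathfrak{sp}(1,q)$ there are exactly $\tau_1$ common types, with multiplicities*
$$m(U_{\lambda+2r}\boxtimes\tau)=\sum_{k=r}^{\tau_1}[\operatorname{End}\tau:S^{2k}V],\qquad 1\le r\le\tau_1. \tag{2}$$

**Corollary C.**

1. *If $\dim E_\gamma=1$, a common type exists if and only if $(\mathfrak g,\nu)$ is regular.*
2. *Every type of $H$ is common if and only if either $(\mathfrak g,\nu)$ is regular, or we are in case* (E) *and $\lambda_1+\lambda_2-\lambda_3-\lambda_4\ge2$.*
3. *Both questions of* [PRS] *have negative answers. In fact, every type of $H$ can occur in $\pi$ with infinite multiplicity when regularity and tube type both fail.*

The proofs identify $m(E)$, for each type $E$ of $H$, with the dimension of a space of covariants on $\mathfrak g_{-1}\oplus\mathfrak g_2$. We then construct such covariants explicitly or show that none exist.

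## 2. A multiplicity formula

Using the Killing form $B$, put
$$W=\mathfrak g_{-1}\oplus\mathfrak g_2,\qquad R=\mathbb C[W]=S(\mathfrak g_1)\otimes S(\mathfrak g_{-2}).$$
Points of $W$ are written $(x,y)$. We often use the standard fact that each highest weight in $E_\kappa\otimes M$ is $\kappa$ plus a weight of $M$.

Let $P$ be the positive system of $\mathfrak k$ formed by the positive roots of $\mathfrak l$ and the roots of $\mathfrak g_2$. Its simple roots are those of $\mathfrak l$ together with one root $\epsilon$ of $\mathfrak g_2$. Since there are no roots of degree greater than 2,
$$\langle\alpha,\epsilon^\vee\rangle\ge0\quad\text{for every root $\alpha$ of }\mathfrak g_1\oplus\mathfrak g_2. \tag{3}$$

If $\Lambda$ is the highest weight of $F$, then $\Lambda+\rho_P=\gamma+\rho_{\mathfrak k}$. This weight is strictly $P$-dominant [PRS, §4], so $\Lambda$ is $P$-dominant. By (3), so are all highest weights in $F\otimes S(\mathfrak g_1)$ and in $H=F\otimes D\otimes S(\mathfrak g_2)$.

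For a $P$-dominant integral weight $\kappa$, let $M_\kappa$ be the irreducible $K_0$-module with $P$-highest weight $\kappa$. The theorem of Parthasarathy and Ørsted–Wolf, as stated in [PRS, Theorem 2.1], gives the $K_0$-finite part of $\pi$ as
$$\pi_{K_0}=\bigoplus_{j\ge0}H^s\big(K_0/L_0;\ \mathbb E_\gamma\otimes\mathbb S^j(\mathfrak g_1)\big).$$
By Borel–Weil–Bott, the bundle attached to $E_\kappa\otimes D$ has top cohomology $M_\kappa$. Hence
$$\pi_{K_0}=\bigoplus_\kappa\,[F\otimes S(\mathfrak g_1):E_\kappa]\;M_\kappa. \tag{4}$$
The $L_0$-isotypic projections commute with the $K_0$-isotypic projections. So $m(E)$ can be computed in $\pi_{K_0}$.

The next lemma uses the first step of Lepowsky's resolution [Le].

**Lemma 1.** *If $\kappa$ and $\eta$ are $P$-dominant integral weights, then*
$$[M_\kappa:E_\eta]=[E_\kappa\otimes S(\mathfrak g_{-2}):E_\eta].$$

*Proof.* Let $N$ be the generalized Verma module of $\mathfrak k$ induced from the $(\mathfrak l\oplus\mathfrak g_2)$-module $E_\kappa$. As an $\mathfrak l$-module, $N\cong E_\kappa\otimes S(\mathfrak g_{-2})$.

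Put $a=\langle\kappa,\epsilon^\vee\rangle\ge 0$. By the standard presentation of $M_\kappa$, the kernel of $N\to M_\kappa$ is generated by $X_{-\epsilon}^{a+1}v_\kappa$. This is a highest weight vector of weight $\kappa'=\kappa-(a+1)\epsilon$. So the kernel is an $\mathfrak l$-quotient of $E_{\kappa'}\otimes S(\mathfrak g_{-2})$.

By (3), each $\mathfrak l$-highest weight $\eta'$ of the kernel satisfies
$$\langle\eta',\epsilon^\vee\rangle\le\langle\kappa',\epsilon^\vee\rangle=-a-2<0.$$
Thus $E_\eta$ does not occur in the kernel. ∎

**Proposition 2.** *For every type $E$ of $H$,*
$$m(E)=\dim\operatorname{Hom}_L(E,F\otimes R).$$
*If $R^L\neq\mathbb C$, this number is $0$ or $\infty$.*

*Proof.* The highest weight of $E$ is $P$-dominant, so the formula follows from (4) and Lemma 1. If $J\in R^L$ is nonconstant, then $\operatorname{Hom}_L(E,F\otimes R)$ is a torsion-free $\mathbb C[J]$-module. It is therefore zero or infinite-dimensional. ∎

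## 3. The regular pairs

Consider the $L$-equivariant polynomial map
$$\Phi:W\to\mathfrak g_{-2},\qquad\Phi(x,y)=(\operatorname{ad}x)^4y .$$

**Lemma 3.** *If $(\mathfrak g,\nu)$ is regular, then $\Phi^*:S(\mathfrak g_2)=\mathbb C[\mathfrak g_{-2}]\to R$ is injective, and $R^L\ne\mathbb C$.*

*Proof.* We first produce an $\mathfrak{sl}_2$-triple, by a standard argument for prehomogeneous spaces of parabolic type (see [Ru]). Let $f$ be a relative invariant on $\mathfrak g_{-1}$ of degree $k>0$, with $f(gx)=\chi(g)f(x)$. Choose $x$ with $f(x)\ne0$. Define $x'\in\mathfrak g_1$ by $B(x',\cdot)=df_x/f(x)$. For $Z\in\mathfrak l$,
$$B(Z,[x,x'])=B([Z,x],x')=d\chi(Z).$$
This vanishes on $[\mathfrak l,\mathfrak l]$ and equals $-k$ at $h$. So $[x,x']$ is a nonzero multiple of $h$. After rescaling $x'$, the elements $(x',2h,x)$ form an $\mathfrak{sl}_2$-triple.

The spaces $\mathfrak g_{\pm2}$ are its weight spaces of weights $\pm4$. Hence $(\operatorname{ad}x)^4:\mathfrak g_2\to\mathfrak g_{-2}$ is bijective. It follows that $\Phi$ is surjective, so $\Phi^*$ is injective.

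For this $x$, the form $B((\operatorname{ad}x)^4y,y')$ on $\mathfrak g_2$ is symmetric and nondegenerate. Therefore $B(\Phi(x,y),y)$ is a nonconstant invariant on $W$. ∎

**Lemma 4.** *Every pair outside the table of Theorem B is regular, and for such a pair $D$ occurs in $R$.*

*Proof.* A one-dimensional $L$-module is determined by the eigenvalue of $h$, which is $2s$ for $D$. Once regularity is known, Lemma 3 shows that it suffices to find $D$ in $S(\mathfrak g_1)$ or in $S(\mathfrak g_2)$.

*The pairs $\mathfrak{so}(2p,n)$ with $p\le n$.* The Gram determinant of $x\in\operatorname{Hom}(U,V)$ spans a copy of $\det^2$ in $S(\mathfrak g_1)$. If $p$ is odd, a power of it gives $D=\det^{p-1}$. If $p$ is even, the Pfaffian spans a copy of $\det$ in $S(\Lambda^2U)=S(\mathfrak g_2)$, and we take its $(p-1)$st power.

*The pairs $\mathfrak{sp}(p,q)$ with $p\le2q$ even.* The Pfaffian of the Gram matrix of $x$ spans a copy of $\det$ in $S(\mathfrak g_1)$. Take its $(p+1)$st power.

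*The nine exceptional pairs.* Each has a relative invariant $f$ of the degree shown below. The last column gives the entry in [SK, §7, Table I].

| Pair | $\mathfrak g_{-1}$ | $s$ | $\deg f$ | Entry |
|---|---|---|---|---|
| $(G_2,\psi_2)$, $(F_4,\psi_1)$, $(E_6,\psi_2)$, $(E_7,\psi_1)$, $(E_8,\psi_8)$ | dimensions $4,14,20,32,56$ | 1 | 4 | 4, 14, 5, 23, 29 |
| $(F_4,\psi_4)$ | spin module of $\mathfrak{so}_7$ | 7 | 2 | 16 |
| $(E_7,\psi_2)$ | $\Lambda^3\mathbb C^7$ | 7 | 7 | 6 |
| $(E_7,\psi_6)$ | (half-spin module of $\mathfrak{so}_{10}$) $\otimes\,\mathbb C^2$ | 10 | 4 | 20 |
| $(E_8,\psi_1)$ | half-spin module of $\mathfrak{so}_{14}$ | 14 | 8 | 24 |

In the first row $D=\mathfrak g_2$. In the next three rows $\deg f$ divides $2s$, so a power of $f$ spans a copy of $D$. In the last row $\mathfrak g_2$ is the vector representation of $\mathfrak{so}_{14}$. The seventh power of the $\mathfrak{so}_{14}$-invariant in $S^2(\mathfrak g_2)$ then spans a copy of $D$. ∎

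*Remark.* The pair $(E_7,\psi_6)$ is listed in [PRS, Proposition 2.4] as having no nonconstant relative invariant. It does have one, by entry 20 of Sato and Kimura's table.

**Proof of Theorem A.** We show at the end of §4 that the pairs in the table of Theorem B are not regular. So Lemmas 3 and 4 apply to every regular pair.

Let $\delta\in R$ span a copy of $D$. Since $R$ is a domain, $\delta\,\Phi^*(S(\mathfrak g_2))\cong D\otimes S(\mathfrak g_2)$. Tensoring with $F$ embeds $H$ in $F\otimes R$. Since $R^L\ne\mathbb C$, Proposition 2 gives $m(E)=\infty$ for every type $E$ of $H$. ∎

## 4. Necessity of the inequalities

In this section $F=U_\lambda\boxtimes\tau$ and $E=U_\mu\boxtimes\tau$ are arbitrary irreducible $L$-modules such that $E$ occurs in $F\otimes R$. We prove the inequalities in the third column of Theorem B.

**Cases (O) and (S1).** As a $\mathfrak{gl}(U)$-module, $S(\mathfrak g_1)=S(U)^{\otimes n}$. By $n$ applications of Pieri's rule, every $U_\kappa$ in $U_\lambda\otimes S(\mathfrak g_1)$ satisfies $\kappa_{i+n}\le\lambda_i$. The weights of $S(\mathfrak g_{-2})$ have nonpositive coordinates. Hence $\mu_{i+n}\le\lambda_i$.

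For the other cases we use an argument of Hilbert–Mumford type.

**Lemma 5.** *Let $z\in\mathfrak l$ be a rational coweight, and let $W^{\ge0}$ be the sum of its eigenspaces in $W$ with nonnegative eigenvalue. If $L\cdot W^{\ge0}$ is dense in $W$, then the least eigenvalue of $z$ on $E$ is at most its greatest eigenvalue on $F$.*

*Proof.* A nonzero element of $\operatorname{Hom}_L(E,F\otimes R)$ is an equivariant polynomial map $W\to\operatorname{Hom}(E,F)$. By density, its restriction to $W^{\ge0}$ is nonzero. This gives a nonzero $z$-equivariant map $E\to F\otimes\mathbb C[W^{\ge0}]$. All eigenvalues of $z$ on $\mathbb C[W^{\ge0}]$ are nonpositive, and the claim follows. ∎

From now on $e_1,\dots,e_p$ is the standard basis of $U$.

**Case (S2).** Let $\theta$ be the highest root of $\mathfrak{sp}(V)$, and let $v\in V$ be a highest weight vector. Take $z=(\operatorname{diag}(0,\dots,0,1),\theta^\vee)$. Then
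$$W^{\ge0}=\{x:\ x(e_p)\in\mathbb Cv,\ x(U)\subset v^\perp\}\oplus\mathfrak g_2 .$$
A general $x\in\operatorname{Hom}(U,V)$ is injective. Since $p$ is odd, the pullback of the symplectic form by $x$ has a nonzero vector in its radical. Using $L$, move that vector to $e_p$ and its image to $v$. This shows that $L\cdot W^{\ge0}$ is dense. Lemma 5 gives $\mu_p-\tau_1\le\lambda_1+\tau_1$.

**Case (E).** Using a basis of $V$, write $x\in\mathfrak g_{-1}$ as a pair $(a,b)$ of bivectors. Take $z=\operatorname{diag}(0,0,0,1,1)\in\mathfrak{gl}(U)$ and put $U'=\operatorname{span}(e_1,e_2,e_3)$. Then $\mathfrak g_2\subset W^{\ge0}$. The only negative eigenspace of $z$ on $\mathfrak g_{-1}$ is $\Lambda^2U'\otimes V$, of dimension 6. The element
$$x_0=(e_1\wedge e_4+e_2\wedge e_5,\ \ e_2\wedge e_4+e_3\wedge e_5) \tag{5}$$
has eigenvalue 0.

For $u,u'\in U'$, consider the element of $\mathfrak{gl}(U)$ that kills $U'$ and sends $e_4,e_5$ to $u,u'$. It maps $x_0$ to
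$$(e_1\wedge u+e_2\wedge u',\ \ e_2\wedge u+e_3\wedge u').$$
If this vanishes, then $u,u'\in\operatorname{span}(e_1,e_2)\cap\operatorname{span}(e_2,e_3)=\mathbb Ce_2$. Substituting back gives $u=u'=0$. By dimension, these vectors fill $\Lambda^2U'\otimes V$.

Hence the action map $L\times W^{\ge0}\to W$ has surjective differential at $(1,(x_0,0))$, and its image is dense. Lemma 5 gives $\mu_4+\mu_5\le\lambda_1+\lambda_2$.

**Nonregularity.** A one-dimensional submodule of $S^k(\mathfrak g_1)$ with $k>0$ would be $U_{(c,\dots,c)}\boxtimes\mathbf 1$ with $c>0$. In each of the four cases this contradicts the inequality just proved, applied with $F$ trivial. Together with Lemma 4, this proves that the table lists exactly the nonregular pairs.

## 5. Sufficiency of the inequalities

We return to $F=E_\gamma\otimes D^{-1}$. Let $E=U_\mu\boxtimes\tau$ be a type of $H$ satisfying the condition in the third column of Theorem B. The weights of $S(\mathfrak g_2)$ have nonnegative integer coordinates, so
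$$\mu_i-\lambda_i\in d+\mathbb Z_{\ge0}\quad\text{for all } i. \tag{6}$$
In the classical cases, $\sum_i(\mu_i-\lambda_i)\in pd+2\mathbb Z$ is even.

Let $\Gamma$ be the set of highest weights $(\alpha;\sigma)$ occurring in $R$, where $\alpha$ is the $\mathfrak{gl}(U)$-component. It is closed under addition, because $R$ is a domain. By Proposition 2, it suffices to find $(\alpha;\sigma)\in\Gamma$ such that

* $U_\mu$ occurs in $U_\lambda\otimes U_\alpha$, and
* $\tau$ occurs in its tensor product with the irreducible module of highest weight $\sigma$.

The second condition is automatic if $\sigma=0$.

Put $\omega_i=(1^i,0^{p-i})$. We will construct highest weight vectors as follows. Suppose a polynomial in $(x,y)$ also depends on two lists of $i$ and $j$ vectors of $U$, is alternating multilinear in each list, and is jointly $L$-invariant. Substituting $e_1,\dots,e_i$ and $e_1,\dots,e_j$ then gives either zero or a highest weight vector of weight $(\omega_i+\omega_j;0)$.

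After adding a common constant to their coordinates, regard $\lambda\subset\mu$ as partitions. Let $c_1,c_2,\dots$ be the nonzero column lengths of the skew diagram $\mu/\lambda$, and put
$$\alpha^0=\sum_j\omega_{c_j}.$$

**Lemma 6.** *The module $U_\mu$ occurs in $U_\lambda\otimes U_{\alpha^0}$. All $c_j$ are at most $r$ if and only if $\mu_{i+r}\le\lambda_i$ for all $i\le p-r$. Exactly $\max(0,\mu_p-\lambda_1)$ of the $c_j$ equal $p$.*

*Proof.* Fill each column of $\mu/\lambda$ with $1,2,\dots$ from the top. The rows weakly increase, because the columns of $\lambda$ weakly shorten to the right. Each entry $k+1$ lies directly below an entry $k$, so the reverse reading word is a lattice word. This is a Littlewood–Richardson tableau of content $\alpha^0$. The other assertions hold because $(i,j)\in\mu/\lambda$ means $\lambda_i<j\le\mu_i$. ∎

In the classical cases the number of odd $c_j$ is even. In those cases put $v_i=x(e_i)\in V$.

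### Case (O)

Let $A=(\Lambda^2x)(y)\in\Lambda^2V$. For $0\le i\le j=i+2k\le n$, consider
$$\big(v_1\wedge\dots\wedge v_i\wedge A^{\wedge k},\ v_1\wedge\dots\wedge v_j\big)\in R,$$
where the pairing is induced by the form on $V$. This function is nonzero: take $v_1,\dots,v_n$ orthonormal and $y=e_{i+1}\wedge e_{i+2}+\dots+e_{j-1}\wedge e_j$. Hence $(\omega_i+\omega_j;0)\in\Gamma$ whenever $0\le i,j\le n$ have the same parity.

By hypothesis and Lemma 6, all $c_j\le n$. Pair the odd $c_j$ with one another, and pair each even $c_j$ with $0$. This gives $(\alpha^0;0)\in\Gamma$, so $E$ is common.

### Cases (S1) and (S2)

For an even number of vectors of $V$, let $\operatorname{Pf}(\cdots)$ denote the Pfaffian of their Gram matrix. It is an invariant alternating multilinear form, and it is nonzero when the number of arguments is at most $n$. Put $r=\min(p,n)$. Let $\varpi$ be the weight of the highest weight vector $v\in V$, so that $\theta=2\varpi$. Then $\Gamma$ contains the following elements.

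**(a)** $(\omega_i;0)$ for even $i\le r$. Use $\operatorname{Pf}(v_1,\dots,v_i)$.

**(b)** $(\omega_i;\varpi)$ for odd $i\le r$. Use $\operatorname{Pf}(v_1,\dots,v_i,v)$. Here $i+1\le n$ because $n$ is even.

**(c)** $(\omega_i+\omega_j;0)$ for odd $i,j<r$. Define $\xi_i\in U^*$ by $\xi_i(u)=\operatorname{Pf}(v_1,\dots,v_i,x(u))$. Regard $y\in S^2U$ as a symmetric form on $U^*$, and use $y(\xi_i,\xi_j)$. For general $x$ we have $\xi_i(e_{i+1})\ne0$ and $\xi_j(e_{j+1})\neq0$, so this function is nonzero.

In case (S1), all $c_j\le n=r$, and the odd ones are less than $r$. So (a) and (c) give $(\alpha^0;0)\in\Gamma$, and $E$ is common.

In case (S2) we have $r=p$. Let $t=\max(0,\mu_p-\lambda_1)$ be the number of columns of length $p$, and put $k=\lceil t/2\rceil$. By hypothesis $k\le\tau_1$. The number of odd columns is even and at least $t$, so it is at least $2k$.

Apply (b) to $2k$ odd columns, including all those of length $p$. Apply (c) to the remaining odd columns in pairs, and (a) to the even columns. This gives $(\alpha^0;k\theta)\in\Gamma$.

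Since $k\le\tau_1$, the greatest eigenvalue of $\theta^\vee$ on $\tau$, the operator $\tau(X_\theta)^k$ is nonzero. It is a highest weight vector of weight $k\theta$ in $\operatorname{End}\tau$. So $\tau$ occurs in its tensor product with the irreducible module of highest weight $k\theta$, and $E$ is common.

### Case (E)

Write $x=a\otimes t_1+b\otimes t_2$, where $t_1,t_2$ is a basis of $V$. For $u\in U$ put
$$Q_xu=(u\wedge a\wedge a)\,t_1^2+2(u\wedge a\wedge b)\,t_1t_2+(u\wedge b\wedge b)\,t_2^2 .$$
The twist $\det^{-1/2}$ in $\mathfrak g_{-1}$ makes $(x,u)\mapsto Q_xu$ an $L$-equivariant map to $S^2V$. For the point $x_0$ of (5), the vectors $Q_{x_0}e_1,Q_{x_0}e_2,Q_{x_0}e_3$ are nonzero multiples of $t_2^2,t_1t_2,t_1^2$. So they form a basis of $S^2V$.

The space $S^2V$ carries an invariant nondegenerate symmetric form $(\,,)$ and an invariant volume form $[\,,\,,]$. Let $\xi=e_5^*$, and let $\iota$ be contraction with $\xi$. The following functions are $SL(V)$-invariant highest weight vectors in $R$.

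| Function | $\mathfrak{gl}(U)$-weight |
|---|---|
| $(Q_xe_1,Q_xy)$ | $\omega_1$ |
| $[Q_xe_1,Q_xe_2,Q_xy]$ | $\omega_2$ |
| $[Q_xe_1,Q_xe_2,Q_xe_3]$ | $\omega_3$ |
| $\xi(y)$ | $(0,0,0,0,-1)$ |
| $[Q_x\iota a,\,Q_x\iota b,\,Q_xy]$ | $(1,1,1,1,-1)$ |

For the last row, $\iota a\wedge\iota b$ is $SL(V)$-invariant, quadratic in $\xi$, and takes values in $\Lambda^2U\otimes\det^{-1}$. As $\xi$ varies, we therefore obtain an equivariant map $S^2U^*\otimes\det\to R$. The displayed function is the image of the highest weight vector.

All five functions are nonzero at $x=x_0$ for suitable $y$. For the last one, $\iota a=-e_2$ and $\iota b=-e_3$, and we take $y=e_1$. Adding these weights, we find that $(\alpha;0)\in\Gamma$ for every dominant $\alpha\in\mathbb Z^5$ with
$$0\le\alpha_4\le-\alpha_5. \tag{7}$$

Since $H=F\otimes\det\otimes S(U)$, Pieri's rule says that its types are exactly those with $\mu-\lambda\in\mathbb Z^5$ and
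$$\mu_1\ge\lambda_1+1\ge\mu_2\ge\lambda_2+1\ge\dots\ge\mu_5\ge\lambda_5+1. \tag{8}$$
If $\mu_4\le\lambda_1$ and $\mu_5\le\lambda_2$, then all $c_j\le3$. So $\alpha^0$ satisfies (7), and $E$ is common. Otherwise (8) leaves two possibilities.

* If $\mu_4>\lambda_1$, then $\lambda_1=\lambda_2=\lambda_3$ and $\mu_2=\mu_4=\lambda_2+1$.
* If $\mu_5>\lambda_2$, then $\lambda_2=\lambda_3=\lambda_4$ and $\mu_3=\mu_4=\lambda_2+1$.

In both, the hypothesis $\mu_4+\mu_5\le\lambda_1+\lambda_2$ gives $\mu_5-\lambda_1\le-1$. Let $\alpha$ be the decreasing rearrangement of
$$(\mu_1-\lambda_2,\ \mu_2-\lambda_3,\ \mu_3-\lambda_4,\ \mu_4-\lambda_5,\ \mu_5-\lambda_1).$$
The first four entries are at least 1, and the second or third equals 1. So $\alpha_4=1$ and $\alpha_5\le-1$, and (7) holds.

We now use the Parthasarathy–Ranga Rao–Varadarajan (PRV) theorem, proved by Kumar [Ku] and Mathieu [Ma]: for dominant $\beta,\beta'$ and any Weyl group element $w$, the irreducible module with extremal weight $\beta+w\beta'$ occurs in $U_\beta\otimes U_{\beta'}$. It shows that $U_\alpha$ occurs in $U_\mu\otimes U_\lambda^*$. Thus $U_\mu$ occurs in $U_\lambda\otimes U_\alpha$, and $E$ is common.

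This proves the third column of Theorem B.

## 6. Completion of the proofs

### Existence of common types

The criteria in the third column are upper bounds on coordinates of $\mu$ or on their sums. By (6), they hold for some type of $H$ if and only if they hold for $\mu=\lambda+(d,\dots,d)$. This gives the fourth column.

### Pairs other than $\mathfrak{so}(2p,1)$ and $\mathfrak{sp}(1,q)$

Here the criteria do not involve $\mu_1$ or $\mu_2$. The highest weight $\beta$ of $\mathfrak g_2$ is supported on the first two coordinates. So if any common type exists, the types of $H$ with $\mu=\lambda+(d,\dots,d)+k\beta$ are common for all $k\ge0$.

For infinite multiplicity, Proposition 2 requires only a nonconstant invariant on $W$. In case (E) take $(Q_xy,Q_xy)$. In the classical cases take $(A,A)$, where $A$ is the image of $y$ under $x$ in $\Lambda^2V$ or $S^2V$.

To see that $(A,A)$ is nonzero, note that $p,n\ge2$. So we can choose $x$ whose image contains a nondegenerate plane $\Pi$. Then $A$ takes every value in $\Lambda^2\Pi$ or $S^2\Pi$, on which the induced symmetric form is nondegenerate.

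### The pairs $\mathfrak{so}(2p,1)$

Recall that $S(\Lambda^2U)=\bigoplus U_\beta$, summed over the partitions $\beta=(b_1,b_1,b_2,b_2,\dots)$ with at most $p$ nonzero parts. If $U_\mu$ occurs in $E_\gamma\otimes U_\beta$, then $\mu_2\ge b_1+\lambda_p+d$. A common type has $\mu_2\le\lambda_1$, which bounds $b_1$. So there are finitely many common types.

Next, $R=S(U)\otimes S(\Lambda^2U^*)$. By Pieri's rule, $[R:U_\alpha]$ counts the highest weights $\beta'$ of $S(\Lambda^2U^*)$ with
$$\alpha_1\ge\beta'_1\ge\alpha_2\ge\dots\ge\alpha_p\ge\beta'_p.$$
The only candidate is $\beta'=(\alpha_2,\alpha_2,\alpha_4,\alpha_4,\dots)$ for even $p$, and $\beta'=(0,\alpha_3,\alpha_3,\alpha_5,\alpha_5,\dots)$ for odd $p$. Thus for dominant $\alpha\in\mathbb Z^p$ with $\alpha_1\ge0$, the multiplicity $[R:U_\alpha]$ is 1 if $\alpha_2\le0$ and 0 otherwise.

Only finitely many $U_\alpha$ occur in $U_\mu\otimes U_\lambda^*$. By (6), each has $\alpha\in\mathbb Z^p$ and $\alpha_1>0$. Proposition 2 now gives (1).

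### The pairs $\mathfrak{sp}(1,q)$

The types of $H$ are $U_{\lambda+2r}\boxtimes\tau$ with $r\ge1$, and the criterion in (S2) reads $r\le\tau_1$. Moreover
$$R=\bigoplus_{i,j\ge0}U_{i-2j}\boxtimes S^iV,$$
and $S^{2k}V$ does not occur in $\operatorname{End}\tau$ for $k>\tau_1$. Proposition 2 gives (2). This completes the proof of Theorem B. ∎

### Proof of Corollary C

(1) If $\dim E_\gamma=1$, then $\lambda$ is constant and $\tau$ is trivial. So every condition in the fourth column fails. The regular case is Theorem A.

(2) In case (E), by (8), the maximum of $\mu_4+\mu_5$ over the types of $H$ is $\lambda_3+\lambda_4+2$. This gives the stated condition. It remains to find a type of $H$ that is not common in each of the other nonregular cases.

In (S1), (S2), and (O) with $p$ even, $H$ contains $E_\gamma\otimes\det^{2k}$ for all $k\ge0$. This violates the criterion for large $k$.

In (O) with $p$ odd, apply the PRV theorem to $U_{(k,\dots,k,0)}\otimes E_\gamma\subset H$, with $w$ the longest element. For large $k$ it gives a type with $\mu_p=\lambda_1+d>\lambda_{p-n}$, which is not common.

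(3) In case (E), the pair is not regular, and $K_0^*/L_0$ is the unit ball in $\mathbb C^5$, which is not of tube type. The differences $\lambda_i-\lambda_{i+1}$ can be arbitrary nonnegative integers. Indeed, subtracting a large multiple of the fundamental weight of $\nu$ makes any $\mathfrak l$-dominant integral weight an allowed parameter $\gamma$, and does not change these differences.

Choose them so that $\lambda_1+\lambda_2-\lambda_3-\lambda_4\ge2$. By part (2) and Theorem B, every type of $H$ then occurs in $\pi$ with infinite multiplicity. ∎
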